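\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\by}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1}.}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\title{Asymptotic convergence to pushed, pulled and transitional wavefronts in a monostable equation with delayed reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the monostable equation $u_t=u_{xx}-u+g(u(t-h,x))$ with increasing $g$ and arbitrary delay $h\ge0$. We prove that a solution converges on a half-line to the minimal wavefront with phase $c_*t-\frac{d}{2\lambda}\log t+s_0$ if and only if a weighted integral of its initial datum is finite. Here $d=0$ for pushed fronts, $d=3$ for pulled fronts, and $d=1$ in the transitional case. The logarithmic law with $d=3$ is also obtained for non-monotone sub-tangential birth functions. For Nicholson's equation, we get convergence to the critical semi-wavefront for every delay and every birth rate $p>1$.
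\end{abstract}

\section{Introduction and main results}

This paper determines the large-time position and shape of the solution to
\begin{align}
u_t(t,x)&=u_{xx}(t,x)-u(t,x)+g(u(t-h,x)),\quad t>0,\ x\in\R,\label{e1}\\
u(s,x)&=w_0(s,x),\quad s\in[-h,0],\ x\in\R.\label{e2}
\end{align}
In population models, $u$ is the density of adults, $h\geq0$ is the maturation time and $g$ is the birth function. Except in Theorem \ref{T2}, we assume

\medskip\noindent{\bf(H)} The map $g:[0,\kappa]\to[0,\kappa]$ is strictly increasing, has Lipschitz constant $L_g$, and its fixed points are $0$ and $\kappa$. It is $C^1$ near these points, $p:=g'(0)>1$, $g'(\kappa)<1$, and $|g'(u)-p|+|g'(\kappa-u)-g'(\kappa)|\le Cu^\theta$ for small $u>0$ and some $\theta\in(0,1]$.

\medskip\noindent The datum $w_0$ is a Borel function with values in $[0,\kappa]$ such that
$$\bar w(x):=w_0(0,x)+\int_{-h}^0w_0(s,x)\,ds$$
is not zero almost everywhere. The solution is defined by variation of constants and is classical for $t>h$.

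A wavefront is a solution $u=\phi(x+ct)$ with $\phi(-\infty)=0$, $\phi(+\infty)=\kappa$. Let $c_\#$ be the value of $c>0$ for which
$$\chi(z)=z^2-cz-1+pe^{-zch}$$
has a double positive zero. For $c\ge c_\#$, its positive zeros are denoted by $\lambda_1(c)\le\lambda_2(c)$. The following result is contained in \cite[Proposition 1, Theorems 1.1, 1.2, 1.4]{TPT}; it is classical for $h=0$.

\begin{pro}\label{P1}
Wavefronts exist precisely for $c\ge c_*$, where $c_*\ge c_\#$, and $c_*=c_\#$ if $g(u)\le pu$. The minimal profile $\phi$ is unique up to translation, and $\phi'>0$. Put $\lambda=\lambda_1(c_*)$. After a translation, one of three alternatives holds as $z\to-\infty$:
$$
\begin{array}{llll}
\text{pushed front:}&c_*>c_\#,&\phi(z)\sim e^{\lambda_2(c_*)z},&d:=0;\\
\text{transitional front:}&c_*=c_\#,&\phi(z)\sim e^{\lambda z},&d:=1;\\
\text{pulled front:}&c_*=c_\#,&\phi(z)\sim|z|e^{\lambda z},&d:=3.
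\end{array}
$$
In each case $\phi'/\phi$ tends to the corresponding exponent.
\end{pro}

Our starting point is the work of Solar and Trofimchuk, from which we use two statements \cite[Proposition 1.2, Theorem 1.4]{ST}.

\begin{pro}\label{P2}
Let $w_0\not\equiv0$ be continuous, and locally H\"older continuous in $x$ uniformly in $s$. Then $u(t,\cdot)\to\kappa$ locally uniformly. Suppose in addition that $d=0$, that $w_0\le Ae^{\mu x}$ for some $A$ and $\mu>\lambda$, and that $w_0$ is bounded away from zero for large positive $x$. Then $u(t,x)-\phi(x+c_*t+s_0)\to0$ uniformly on $\R$ for some $s_0$.
\end{pro}

The paper \cite{ST} also treats data decaying at both infinities, again for $d=0$. It leaves open the behavior of the solution with the Heaviside datum when $g$ is sub-tangential. The later stability results for fronts that are not pushed, such as \cite{ST2,So}, concern data whose tail resembles that of a wave. Benguria and Solar \cite{BS} studied rapidly decaying data and posed the problem of proving that, for sub-tangential $g$ and every $h>0$, the level sets lag behind the minimal wave by $\frac3{2\lambda}\log t+O(1)$.

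Without delay, this lag is Bramson's theorem \cite{Br} for the KPP equation; analytic proofs are given in \cite{HNRR,NRR}. For general monostable reactions and $h=0$, Giletti \cite{Gi} located the level sets up to $O(1)$ when $d=3$ (see also \cite{AS}). When $d=1$ he located them up to $o(\log t)$, and he expected the error to be bounded. The transitional law was predicted in \cite{EvS}. An, Henderson and Ryzhik \cite{AHR}, who call these fronts pushmi-pullyu, established it for a special family of reactions.

Our main result covers all three alternatives and identifies the exact class of admissible data. Set $j=1$ if $d=3$ and $j=0$ otherwise, and define
$$X(t)=c_*t-\frac{d}{2\lambda}\log t,\qquad \cI=\int_{-\infty}^0|x|^je^{-\lambda x}\bar w(x)\,dx .$$

\begin{thm}\label{T1}
Assume {\bf(H)} and let $h\ge0$.

{\rm(a)} If $\cI<\infty$, there is $s_0\in\R$ such that
\begin{equation}\label{conv}
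\lim_{t\to\infty}\ \sup_{x\le0}|u(t,x)-\phi(x+X(t)+s_0)|=0 .
\end{equation}

{\rm(b)} If $\cI=\infty$, then $u(t,x-X(t))\to\kappa$ locally uniformly in $x$. Thus \eqref{conv} fails for every $s_0$.
\end{thm}

\begin{corollary}\label{C1}
Let $\cI<\infty$. If $w_0$ is bounded away from zero for large positive $x$, as is the datum $\kappa\mathbf 1_{x\ge0}$, then \eqref{conv} holds with the supremum taken over $\R$. If instead $\cI$ is also finite for $w_0(s,-x)$, as happens for compactly supported data, then in addition $u(t,x)-\phi(-x+X(t)+s_1)\to0$ uniformly on $x\ge0$ for some $s_1$.
\end{corollary}

For $d=0$, Theorem \ref{T1} replaces the exponential bound of Proposition \ref{P2} by a necessary and sufficient condition. (For its smaller class of data, \cite{ST} obtains convergence in a stronger, weighted norm.) For $d=3$, the theorem answers the questions of \cite{ST,BS} for monotone $g$, with a convergent remainder and without sub-tangency. For $d=1$, it appears to be new in this generality even when $h=0$. In that case monotonicity is no restriction, since a rescaling replaces a reaction $f(u)$ by $-u+(u+f(u)/N)$ with $N$ large.

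The transitional case occurs for every delay. Fix $h$, take $p$ close to $1$, and put $c=c_\#$, $\phi(z)=(1+e^{-\lambda z})^{-1}$. Then the relation $g(\phi(z-ch))=\phi(z)+c\phi'(z)-\phi''(z)$ defines a function satisfying {\bf(H)} with $g'(0)=p$ and $d=1$.

Our second theorem does not require monotonicity. In it, $\lambda=\lambda_1(c_\#)$, while $X$ and $\cI$ are defined with $c_*=c_\#$ and $d=3$.

\begin{thm}\label{T2}
Let $g:[0,\bar u]\to[0,\bar u]$ be Lipschitz continuous and positive on $(0,\bar u]$, with $pu-Cu^{1+\theta}\le g(u)\le pu$ for some $p>1$, $\theta\in(0,1]$. Let $0\le w_0\le\bar u$ and $\cI<\infty$.

{\rm(a)} For every sufficiently small $\ve>0$, $\ \inf\{x:u(t,x)\ge\ve\}=-X(t)+O(1)$.

{\rm(b)} Suppose also that $|g(u)-g(v)|\le p|u-v|$. Then \eqref{e1} has a solution $\phi(x+c_\#t)$, independent of $w_0$, with $\phi(z)\sim|z|e^{\lambda z}$ at $-\infty$ and $\liminf_{z\to+\infty}\phi(z)>0$, such that for some $s_0$ and every $R$
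$$\lim_{t\to\infty}\ \sup_{x\le R-X(t)}|u(t,x)-\phi(x+X(t)+s_0)|=0 .$$
\end{thm}

Part (b) applies to Nicholson's function $g(u)=pue^{-u}$ for all $p>1$ and $h\ge0$, even when the positive equilibrium is unstable. We do not treat birth functions that are neither monotone nor sub-tangential, and we give no rate of convergence.

The proofs use sub- and super-solutions. For $d>0$ we glue a deformed front to an approximate solution of the linearized equation, as in \cite{Gi,AS}. The phase is identified by restarting the comparison at a large time, an idea from \cite{NRR}. Two constructions handle the delay and the integral condition: a family of strict sub- and super-solutions close to $\phi$, and a pair of explicit kernels in $\R^d$ that replace the fundamental solution. For $d=0$ we add these kernels to the barriers of Fife and McLeod \cite{FML} and Rothe \cite{Ro}, which were adapted to \eqref{e1} in \cite{ST}. Theorem \ref{T2} also uses the classical enclosure of $g$ between monotone functions and, as in \cite{So}, a linear comparison for the difference of two solutions.

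Section 2 contains the common tools. Sections 3 and 4 prove Theorem \ref{T1} for $d>0$ and $d=0$, respectively. Corollary \ref{C1} and Theorem \ref{T2} are proved in Section 5.

\section{Proof of Theorem \ref{T1}: auxiliary results}

We write $c=c_*$. The letters $C$ and $\nu$ denote large and small positive constants that may change from line to line. Extend $g$ linearly and $C^1$-smoothly outside $[0,\kappa]$. Then, for some $\delta_1>0$ and all real $A,B$,
\begin{equation}\label{g}
|g(A+B)-g(A)-pB|\le C(|A|+|B|)^\theta|B|,\qquad g'\le p_1<1\ \text{ on }[\kappa-\delta_1,\infty).
\end{equation}
Put $y=-x-ct$, $w(t,y)=u(t,x)$, $v=e^{\lambda y}w$, and $Z^h(t,y)=Z(t-h,y+ch)$ for any function $Z$. Equation \eqref{e1} becomes
$$\cN w:=w_t-w_{yy}-cw_y+w-g(w^h)=0,$$
and $x\le0$ becomes $y\ge-ct$. Let $\cN_0$ be the same operator with $pw^h$ in place of $g(w^h)$. With $b=pe^{-\lambda ch}$, set
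$$\cL v:=e^{\lambda y}\cN_0(e^{-\lambda y}v)=v_t-v_{yy}+(2\lambda-c)v_y+b(v-v^h).$$
The number $\beta=c-2\lambda/(1+bh)=-\chi'(\lambda)/(1+bh)$ is zero if $d>0$ and positive if $d=0$. When $y+\beta t$ is used as the space variable, $\cL$ takes the form
\begin{equation}\label{L}
\cL v=v_t-v_{yy}+b\tau v_y+b\big(v(t,y)-v(t-h,y+\tau)\big),\qquad \tau=(c-\beta)h .
\end{equation}

Let $\Phi(y)=\phi(-y)$ and $P=-\Phi'>0$. Both functions are convolutions of non-negative functions with the Green function of $-\partial_y^2-c\partial_y+1$, whose logarithmic derivative is bounded. Hence $|P'|\le CP$ and $P\le C\Phi$. By Proposition \ref{P1}, $P\ge\nu\Phi$ on each right half-line.

If $d>0$, then $\operatorname{Re}\chi(\lambda+ik)\le-k^2$, so $\lambda$ is the only zero of $\chi$ in a narrow vertical strip. Also $\cN_0\Phi=O(\Phi^{1+\theta})$. A solution of a linear autonomous equation with a more rapidly decaying forcing term equals an eigensolution up to a more rapidly decaying remainder \cite[Proposition 7.1]{MP}. Thus $e^{\lambda y}\Phi$ differs from an affine function by $O(e^{-\varsigma y})$, together with two derivatives, for some $\varsigma\in(0,\theta\lambda)$. Consequently
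\begin{equation}\label{as}
e^{\lambda y}\Phi(y)=y^j(1+O(1/y)),\qquad P'/P\ge-\lambda-Ce^{-\varsigma y},\qquad y\ge1 .
\end{equation}

A bounded continuous function $U$ is called a super-solution for $t>T$ if each point $(t,y)$ with $t>T$ admits a function $Z$, of class $C^{1,2}$ near this point, with the following properties: $Z=U$ and $\cN Z\ge0$ at the point, and $Z\ge U$ near it and at $(t-h,y+ch)$. Sub-solutions are defined by reversing the inequalities.

\begin{lem}\label{cmp}
Let $w$ be a bounded classical solution for $t>T$. If $w\le U$ for $t\in[T-h,T]$ and $U$ is a super-solution, then $w\le U$ for $t\ge T$. The analogous statement holds for sub-solutions. Both hold in the region $y\ge-ct$, provided the inequality is known on the line $y=-ct$.
\end{lem}
\begin{proof}
Let $Y=\epsilon e^{(L_g+1)t}\cosh(y+ct)$. At a first point where $w=U+Y$, the maximum principle and the monotonicity of $g$ give
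$0\le g(w^h)-g(Z^h)-(L_g+1)Y\le-Y$, which is impossible. Let $\epsilon\to0$. The delayed point has the same coordinate $x$, so the argument also applies in $x\le0$.
\end{proof}

Put $\bar v(y)=e^{\lambda y}\bar w(-y)$ and $\omega=e^{-|\cdot|}*\bar v$. If $\cI<\infty$, then $\omega$ is bounded, $|\omega'|\le\omega$, and $\int_\R(1+|y|)^j\omega<\infty$.

\begin{lem}\label{init}
For $T\ge2h+1$ and $R>0$, there are constants depending on $T,R$ such that
$$\nu\int_{|\xi-y|\le R}\bar v(\xi)\,d\xi\le v(t,y)\le C\omega(y),\qquad t\in[T-h,T],\ y\in\R .$$
\end{lem}
\begin{proof}
Let $H_t$ be the heat kernel. Since $\nu u\le g(u)\le L_gu$,
$$u(t)\ge e^{-t}H_t*w_0(0)+\nu\int_0^he^{s-t}H_{t-s}*w_0(s-h)\,ds,$$
$$u(t)\le\Gamma_t*w_0(0)+L_g\int_0^h\Gamma_{t-s}*w_0(s-h)\,ds,\qquad
\Gamma_t=\sum_{i:\ ih<t}\frac{L_g^i(t-ih)^i}{i!}e^{ih-t}H_{t-ih}.$$
For $1\le t\le T$ we have $\Gamma_t(x)\le Ce^{-(1+\lambda)|x|}$, and $H_t$ is bounded below on bounded sets.
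\end{proof}

In particular $u>0$ for $t\ge h+1$, so $u\to\kappa$ locally uniformly by Proposition \ref{P2}.

\begin{lem}\label{exp}
There is $\gamma>0$ such that $\kappa-u(t,0)\le Ce^{-\gamma t}$.
\end{lem}
\begin{proof}
Take a smooth nonzero datum bounded by $\kappa-\delta_1$ and supported in $|x|\le1$. By Proposition \ref{P2}, its solution exceeds $\kappa-\delta_1$ on $|x|\le2$ from some time on. Repeated comparison with translates of this solution gives $\nu_1,t_1>0$ such that $u(t-h,x)\ge\kappa-\delta_1$ in the cone $t\ge t_1$, $|x|\le\nu_1t$. There $z=\kappa-u$ satisfies $z_t-z_{xx}+z\le p_1z(t-h,x)$. For small $\gamma$, the function $Ce^{-\gamma t}\cosh(\gamma x/\nu_1)$ satisfies the strict opposite inequality. For large $C$ it exceeds $\kappa$ outside the cone and for $t\le t_1$. It therefore has no first contact with $z$.
\end{proof}

The next lemma deforms the front into strict sub- and super-solutions. It does not require $g$ to be differentiable away from the equilibria.

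\begin{lem}\label{prof}
For every large $R$ there are $\alpha,\epsilon_0>0$ and a non-decreasing $C^2$ function $\rho\ge0$ such that
$\Phi_\epsilon(r)=(1+\alpha\epsilon)\Phi(r+\epsilon\rho(r))$ has the following properties.

{\rm(i)} If $d>0$, then $\rho\le(1+r_+)^2$, $\rho'\le1+r_+$, and $\epsilon^{-1}\cN\Phi_\epsilon\ge\nu\Phi$ whenever $0<|\epsilon|(1+r_+)^2\le\epsilon_0$.

{\rm(ii)} If $d=0$, then $\rho,\rho'$ are bounded. For $0<|\epsilon|\le\epsilon_0$ we have $\epsilon^{-1}\cN\Phi_\epsilon\ge\nu\Phi$ on $(-\infty,R]$ and $|\cN\Phi_\epsilon|\le C|\epsilon|\Phi$ on $\R$.
\end{lem}
\begin{proof}
For $r\le R$ take $\rho=N^{-2}e^{N(r-R)}$, with $N\ge1$. For $r\ge R$, continue it by $\rho''=1$ in case (i). In case (ii), make it constant on $[R+1,\infty)$. Put $\zeta=r+\epsilon\rho(r)$, $\Psi=\Phi(\zeta)$ and $\Delta=\rho(r+ch)-\rho(r)\ge0$. The wave equation at $\zeta$ gives
$$\epsilon^{-1}\cN\Psi=P\rho''+(2P'+cP)\rho'+\epsilon P'\rho'^2+J,\qquad
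J=\frac{g(\Phi(\zeta+ch))-g(\Phi(\zeta+ch+\epsilon\Delta))}{\epsilon}\ge0,$$
where $P,P'$ are evaluated at $\zeta$. On $r\le R$ we have $\rho'=\rho''/N$. Hence $\epsilon^{-1}\cN\Psi\ge\frac12P\rho''$ there if $N$ is large. In case (ii), the same formula gives $|\cN\Psi|\le C|\epsilon|\Phi$ on $\R$.

In case (i), let $r\ge R$. Then $ch\rho'\le\Delta\le C(1+r)$ and $2\lambda-c=bch$. From \eqref{g} and \eqref{as},
$$J\ge bP\Delta(1-Ce^{-\varsigma r}-C|\epsilon|\Delta),\qquad 2P'+cP\ge-(bch+Ce^{-\varsigma r})P .$$
The terms $bchP\rho'$ cancel, leaving
$$\epsilon^{-1}\cN\Psi\ge P\big(1-C(1+r)e^{-\varsigma r}-C|\epsilon|(1+r)^2\big)\ge\tfrac12P$$
for large $R$ and small $\epsilon_0$.

Finally, $\cN\Phi_\epsilon=(1+\alpha\epsilon)\cN\Psi+\alpha\epsilon\,(g(\Psi^h)-g_*\Psi^h)$, where $g_*$ is the difference quotient of $g$ between $\Psi^h$ and $(1+\alpha\epsilon)\Psi^h$. The last bracket is $O(\Phi)$. By \eqref{g}, it is bounded below by a positive constant on some half-line $r\le-R'$. On the rest of the range in question, $P\rho''\ge\nu\Phi$. A small $\alpha$ completes the proof.
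\end{proof}

We now construct the kernels. Let $n=2j+1$ and $D=(1+b\tau^2/2)/(1+bh)$; this diffusion coefficient also appears in \cite{BS}. For $z\in\R^n$ set
$$\Theta(z)=(4\pi D)^{-n/2}e^{-|z|^2/4D},\qquad F(z)=(1+|z|^2)^{-3}.$$
For $0<a\le1/8$, $L^2\ge2h+1$, $t\ge-h$ and $\by\in\R^n$, put $\Lambda=\sqrt{t+L^2}$, $S=(L/\Lambda)^{1/8}$, $z=\by/\Lambda$, and
$$k^\pm_{a,L}(t,\by)=\Lambda^{-n}\big\{(1\pm a(2-S))\Theta(z)\pm a\alpha_1SF(z)\big\}.$$
The constant $\alpha_1\le\Theta(0)/2$ is fixed below. Define $K^\pm_L$ by the same formula with $a=1/8$ and with $F$ replaced by the comparable function $(1+|z|)^{-6}$, which has a corner at the origin. A radial function is identified with its restriction $\by=(y,0,\dots)$ to an axis. All measures are finite and non-negative, and $|\mu|$ is the total mass.

Since $0<S<3/2$, we have $k^+\ge\Lambda^{-n}\Theta$. For $t\in[-h,0]$ there are constants $R_a$ and $R_0\ge1$ such that
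\begin{equation}\label{neg}
k^-_{a,L}\le(1-a/2)\Lambda^{-n}\Theta(z)\mathbf 1_{|\by|\le R_aL},\qquad K_L^-\le CL^{-n}\mathbf 1_{|\by|\le R_0L}.
\end{equation}

\begin{lem}\label{ker}
Let $\cL$ be given by \eqref{L}, let $\alpha_1$ be small, and let $L\ge L_0(a)$, $t\ge0$.

{\rm(i)} If $n=1$, then $\pm\cL(k^\pm_{a,L}*\mu)\ge0$ on $\R$. If $n=3$ and $\mu$ is radial, then $\pm\cL(y\,k^\pm_{a,L}*\mu)\ge0$ for $y\ge\Lambda^{3/4}$.

{\rm(ii)} $\pm\cL(y^jK^\pm_L)\ge\nu\Lambda^{-6}(1+y)^{-6}$ for $y\ge\Lambda^{3/4}$.
\end{lem}
\begin{proof}
For either choice of $F$, direct differentiation gives
$$\pm(\partial_t-D\Delta)k^\pm=aS\Lambda^{-n-2}\Big\{\tfrac1{16}\Theta+\alpha_1\big[-D\Delta F-\tfrac12z\cdot\nabla F-(\tfrac n2+\tfrac1{16})F\big]\Big\},\qquad z\ne0 .$$
The square bracket is at least $-CF$ everywhere and at least $F$ for large $|z|$. For small $\alpha_1$, the right side is therefore at least $\nu aS\Lambda^{-n-2}F$. We also have
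\begin{equation}\label{der}
|\partial_t^i\nabla^qk^\pm|\le C\Lambda^{-n-2i-q}F(z),\qquad i\le2,\ q\le3,
\end{equation}
and the same bounds hold for the $t$- and $y$-derivatives of $K^\pm$ on $y>0$.

By Taylor's formula,
$$\cL V=(1+bh)(V_t-DV_{yy})+O\big(\sup(|V_{tt}|+|V_{ty}|+|V_{yyy}|)\big),$$
with the supremum over $[t-h,t]\times[y,y+\tau]$. Take $V=y^jW$ and $W=k^\pm*\mu$. Then $V_t-DV_{yy}=y^j(\partial_t-D\Delta)W$, and \eqref{der} yields
$$\pm\cL V\ge y^j\Lambda^{-n-2}\big(\nu aS-C/\Lambda-Cj/y\big)\int F\Big(\frac{\by-\xi}\Lambda\Big)d\mu(\xi).$$
As $S\ge\Lambda^{-1/8}$, the bracket is at least $\nu aS/2$ in the stated range when $L$ is large. This proves (i). The same computation for $W=K^\pm$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{T1}: the case $c_*=c_\#$}\label{S3}

Here $n=d\in\{1,3\}$ and $\beta=0$. We write $f=y^{-j}v$ for $y>0$ and $\sigma_*(t)=-\frac d{2\lambda}\log t$.

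Fix $0<m\le M$, $0<a\le\nu_0m/M$ and $l\ge L_0(a)$, where $\nu_0\le1/8$ is a small constant depending only on $g,h$. Given $L$ and a radial measure $\mu$ on $\R^d$, put
$$\Lambda=\sqrt{t+L^2},\qquad \ell(t)=\Lambda^{3/4},\qquad W^\pm=k^\pm_{a,l}*\mu+mK^\pm_L,$$
$$\sigma^\pm(t)=\lambda^{-1}\log W^\pm(t,2\ell(t)),\qquad \sigma_0=\lambda^{-1}\log(mL^{-d}).$$

\begin{lem}\label{trap}
There are $C_0=C_0(g,h)$ and $L_1=L_1(m,M,a,l)$ with the following property. Let $L\ge L_1$, let $|\mu|\le M$, and let $\mu$ be supported in $|\xi|\ge L$. Let $w$ be a bounded classical solution for $t>T\ge0$.

{\rm(i)} Suppose that, for $t\in[-h,0]$,
$$w(T+t,y)\le(1+L^{-2})\Phi(y-\sigma_0+C_0)\ \ (y\le4\ell),\qquad f(T+t,y)\le W^+\ \ (y\ge\ell).$$
Then, for all $t\ge0$,
$$w(T+t,y)\le(1+C\Lambda^{-2})\Phi(y-\sigma^+-C\Lambda^{-1/2})\ \ (y\le4\ell),\qquad f(T+t,y)\le W^+\ \ (y\ge\ell).$$

{\rm(ii)} Suppose that $u(T+t,0)\ge\kappa(1-\Lambda^{-2})$ for $t\ge0$ and that, for $t\in[-h,0]$ and $y\ge-c(T+t)$,
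$$w(T+t,y)\ge(1-L^{-2})\Phi(y-\sigma_0-C_0)\ \ (y\le4\ell),\qquad f(T+t,y)\ge W^-\ \ (y\ge\ell).$$
Then, for all $t\ge0$ and $y\ge-c(T+t)$,
$$w(T+t,y)\ge(1-C\Lambda^{-2})\Phi(y-\sigma^-+C\Lambda^{-1/2})\ \ (y\le4\ell),\qquad f(T+t,y)\ge W^-\ \ (y\ge\ell).$$

Moreover, as $t\to\infty$,
\begin{equation}\label{Mpm}
t^{d/2}e^{\lambda\sigma^\pm(t)}\to M^\pm:=\Theta(0)\big\{(1\pm2a)|\mu|+(1\pm\tfrac14)m\big\}.
\end{equation}
\end{lem}
\begin{proof}
The limit \eqref{Mpm} follows by dominated convergence. The rest of the proof has four steps, in which $L$ is taken large.

\step{I} \emph{Estimates for $0<y\le4\ell$.} Put $\Lambda_l=\sqrt{t+l^2}$. For $\xi$ in the support of $\mu$ we have $\Lambda_l+|\by-\xi|\ge\Lambda_l+L-4\ell\ge\Lambda/2$. Since $F$ decays like $|z|^{-6}$ and $d+2\le6$, \eqref{der} gives
$$|\partial_t^i\nabla^q(k^\pm*\mu)|\le CM\Lambda^{-d-2i-q}\quad(2i+q\le2),\qquad k^-*\mu\ge-CaM\Lambda^{-d},$$
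with $C=C(g,h)$. The function $k^\pm*\mu$ is smooth and radial, so $|\partial_y(k^\pm*\mu)|\le CM\Lambda^{-d-2}y$. The corner of $K^\pm$ gives
$$\tfrac12\le\frac{\Lambda^dK^\pm}{\Theta(0)}\le2,\qquad \mp\partial_yK^\pm\ge\nu S\Lambda^{-d-1}-C\Lambda^{-d-2}y .$$
Choose $\nu_0$ so that $CaM\le m\Theta(0)/4$. Recall that $S\ge\Lambda^{-1/8}$ and $y\le4\Lambda^{3/4}$. With constants now depending on $m,M$, we obtain
\begin{equation}\label{W}
W^\pm\asymp\Lambda^{-d},\quad |W_t^\pm|\le C\Lambda^{-d-2},\quad|W^\pm_y|\le C\Lambda^{-d-1},\quad \mp\partial_y\log W^\pm\ge\nu\Lambda^{-9/8}.
\end{equation}
In particular, $|\sigma^\pm|\le C\log\Lambda$ and $|(\sigma^\pm)'|\le C\Lambda^{-2}$.

\step{II} \emph{The two barriers.} Let $\epsilon(t)=\pm M'\Lambda^{-2}$, $r=y-\sigma^\pm(t)$, and
$$I^\pm=\Phi_{\epsilon(t)}(r),\qquad O^\pm=e^{-\lambda y}y^jW^\pm .$$
For $y\le4\ell$ we have $|\epsilon|(1+r_+)^2\le CM'\Lambda^{-1/2}$, so Lemma \ref{prof}(i) applies. In this range $|\partial_r\Phi_\epsilon|\le C\Phi$ and $|\partial_\epsilon\Phi_\epsilon|\le C(1+\rho)\Phi$. The dependence of $\sigma^\pm$ and $\epsilon$ on time, including that in the delayed term, thus contributes at most $C(\Lambda^{-2}+M'\Lambda^{-5/2})\Phi(r)$ to $\cN I^\pm$. Fixing first a large $M'\ge1/\alpha$ and then $L_1$, we get $\pm\cN I^\pm\ge0$ for $y\le4\ell$.

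The functions $W^\pm$ are bounded independently of $L$. By Lemma \ref{ker} and \eqref{g},
$$\pm e^{\lambda y}\cN O^\pm\ge\nu m\Lambda^{-6}(1+y)^{-6}-Cy^2e^{-\theta\lambda y}\ge0,\qquad y\ge\ell .$$

\step{III} \emph{Gluing.} For $\ell\le y\le4\ell$, \eqref{as} and the definition of $\sigma^\pm$ give
$$\frac{O^\pm}{I^\pm}=\frac{W^\pm(t,y)}{W^\pm(t,2\ell)}\big(1+O(\Lambda^{-1/2})\big).$$
By \eqref{W}, $\log W^\pm$ changes by at least $\nu\Lambda^{-3/8}$ over an interval of length $\ell$, which dominates the error term. Hence $I^+<O^+$ at $y=\ell$ and $O^+<I^+$ on $[3\ell,4\ell]$. The reverse inequalities hold for $I^-,O^-$.

Define $U^+$ as $I^+$ on $y\le\ell$, as $\min\{I^+,O^+\}$ on $[\ell,4\ell]$, and as $O^+$ on $y\ge4\ell$. Define $U^-$ in the same way, using the maximum. At a point where $U^\pm$ is given by $I^\pm$, we have $y<3\ell(t)$, and so $y+ch\le4\ell(t-h)$. Where it is given by $O^\pm$, we have $y>\ell(t)$, and so $y+ch\ge\ell(t-h)$. Thus $U^+$ is a super-solution and $U^-$ is a sub-solution.

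\step{IV} \emph{Comparison.} Uniformly for $y\le4\ell$,
$$I^\pm=(1\pm\alpha M'\Lambda^{-2})\,\Phi\big(y-\sigma^\pm+O(\Lambda^{-1/2})\big).$$
For $t\in[-h,0]$ we have $W^+(t,2\ell)\ge mK^+\ge\nu mL^{-d}$ and, by \eqref{neg}, $W^-(t,2\ell)\le CmL^{-d}$. Both constants depend only on $g,h$. For a suitable $C_0$, the hypotheses therefore give the initial inequalities between $w(T+t,y)$ and $U^\pm(t,y)$. Also $I^-\le\kappa(1-\Lambda^{-2})$, which gives the boundary inequality in (ii). Lemma \ref{cmp} completes the proof.
\end{proof}

We first use Lemma \ref{trap} to locate the front up to a bounded error.

\begin{lem}\label{apr}
For all large $t$,
\begin{equation}\label{lo}
w(t,y)\ge(1-C/t)\Phi(y-\sigma_*(t)+C),\qquad -ct\le y\le2t^{3/8}.
\end{equation}
For each $R$ and all large $t$,
\begin{equation}\label{lo2}
f(t,y)\ge\nu_Rt^{-d/2},\qquad t^{1/4}\le y\le R\sqrt t .
\end{equation}
If $\cI<\infty$, there is also a radial measure $\mu_0$ such that, for large $t$ and $s\in[-h,0]$,
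\begin{align}
w(t,y)&\le(1+C/t)\Phi(y-\sigma_*(t)-C),&&y\le2t^{3/8},\label{up}\\
f(t+s,y)&\le\omega_t(y):=t^{-d/2}\int F\Big(\frac{\by-\xi}{\sqrt t}\Big)d\mu_0(\xi),&&y\ge t^{1/4}.\label{up2}
\end{align}
\end{lem}
\begin{proof}
Take $m=M=1$ and fix admissible $a,l,L$. For the lower bounds, apply Lemma \ref{trap}(ii) with $\mu=0$ and $T=0$ to $u(t+t_1,x)$. This solution corresponds to $w(t+t_1,y-ct_1)$. By \eqref{neg}, the initial inequalities concern only a fixed bounded set, on which the required lower bounds are less than $\kappa$ by a fixed amount. They hold for large $t_1$ because $u\to\kappa$ locally uniformly. The boundary inequality follows from Lemma \ref{exp}. This gives \eqref{lo}, and with \eqref{as} it gives \eqref{lo2} for $y\le2t^{3/8}$. For larger $y$, use $K^-_L\ge\Lambda^{-d}(\frac34\Theta-\alpha_1S)$ and $S\to0$.

For the upper bounds, consider $\tilde w(t,y)=w(t+2h+1,y+R)$. By Lemma \ref{init},
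$$e^{\lambda y}\tilde w\le Ce^{-\lambda R}\omega(y+R),\qquad t\in[-h,0].$$
Let $\mu$ have density $C_1e^{-\lambda R}|\xi|^{-j}\omega(|\xi|+R)$ on $|\xi|\ge L$. Since $|\omega'|\le\omega$, integration over the unit ball about $\by$ shows that $k^+*\mu\ge y^{-j}e^{\lambda y}\tilde w$ for $y\ge L+1$, if $C_1$ is large. This choice is independent of $R$. As $d-1-j=j$, we have $|\mu|\le1$ for large $R$.

The other initial inequalities also hold for large $R$. Indeed, $\tilde w\to0$ on bounded sets as $R\to\infty$, while $(1+L^{-2})\Phi>\kappa$ near $-\infty$. Lemma \ref{trap}(i) now gives \eqref{up}. It also gives \eqref{up2}, with $\mu_0$ a multiple of the sum of $\mu$ and the Dirac mass at the origin; for $y\le2t^{3/8}$ we use \eqref{up} and \eqref{as}.
\end{proof}

\begin{lem}\label{flat}
Let $\cI<\infty$ and fix $\ve,R>0$. As $T\to\infty$,
$$f(T+s,y+z)=f(T,y)+o(T^{-d/2})$$
uniformly for $|s|+|z|\le R$ and $\ve\sqrt T\le y\le2\sqrt T/\ve$.
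\end{lem}
\begin{proof}
Take any $T_i\to\infty$ and $y_i$ in this range, and set $v_i(s,z)=T_i^{d/2}y_i^{-j}v(T_i+s,y_i+z)$. By \eqref{up2}, on each compact set these functions are eventually bounded by a constant independent of the set. By \eqref{g}, $\cL v_i\to0$ locally uniformly. Interior parabolic estimates give a subsequence converging locally uniformly to a bounded solution of $\cL v_\infty=0$ on $\R^2$. The symbol of $\cL$ is
$$i\xi_0+\xi_1^2+ib\tau\xi_1+b\big(1-e^{i(\tau\xi_1-h\xi_0)}\big).$$
Its real part vanishes only if $\xi_1=0$ and $e^{ih\xi_0}=1$, and then the symbol equals $i\xi_0$. The Fourier transform of $v_\infty$ is therefore supported at the origin. Thus $v_\infty$ is a bounded polynomial, hence a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a) for $d>0$]
Let $\ve$ be small, and let $C_2$ be a large constant independent of $\ve$. We apply Lemma \ref{trap} at a large time $T$, with
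$$L=\ve\sqrt T,\qquad m^+=C_2\ve^d,\qquad m^-=\ve^d/C_2,\qquad M=1+3\int_{\R^d}\omega_T,\qquad a=\nu_0m^-/M,$$
and $l=L_0(a)$. Note that $M$ does not depend on $T$. Let $\mu^-$ have density $f(T,|\xi|)$ on $2R_0L\le|\xi|\le\sqrt T/\ve$. Put $\mu^+=\mu^-+\mu'$, where $\mu'$ has density $2\omega_T$ on $|\xi|\ge\sqrt T/(4\ve)$. Then $|\mu^\pm|\le M$, and dominated convergence gives
\begin{equation}\label{tight}
\lim_{\ve\to0}\ \limsup_{T\to\infty}|\mu'|=0 .
\end{equation}

\step{I} \emph{The inequalities for $y\le4\ell$.} For the two choices $m=m^\pm$, we have $\sigma_0=\sigma_*(T)\pm\lambda^{-1}\log C_2$ and $L^{-2}=\ve^{-2}/T$. On the initial strip, $T^{1/4}\le\ell$ and $4\ell\le T^{3/8}$. The required inequalities follow from \eqref{lo} and \eqref{up} for large $C_2$ and small $\ve$. The boundary inequality follows from Lemma \ref{exp}.

\step{II} \emph{The inequality $f(T+s,y)\le W^+(s,y)$ for $s\in[-h,0]$.} We have
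$$f\le\omega_T\le CT^{-d/2},\qquad m^+K^+\ge\nu C_2T^{-d/2}F(y/L).$$
For large $C_2$, this settles the range $\ell\le y\le3R_0L$. Next, $k^+$ dominates a Gaussian probability density whose width does not depend on $T$. On $3R_0L\le y\le\sqrt T/(2\ve)$, Lemma \ref{flat} therefore gives $k^+*\mu^-\ge f-o(T^{-d/2})$, and $m^+K^+$ absorbs the error. Finally, $|\nabla\log\omega_T|\le C/\sqrt T$. Hence $k^+*\mu'\ge\omega_T\ge f$ for $y\ge\sqrt T/(2\ve)$ when $T$ is large.

\step{III} \emph{The inequality $f(T+s,y)\ge W^-(s,y)$.} For $\ell\le y\le R_0L$, \eqref{neg} and \eqref{lo2} with $R=1$ give
$$W^-\le m^-K^-\le CT^{-d/2}/C_2\le f .$$
For $y>R_0L$ we have $K^-\le0$. In addition, $k^-*\mu^-\le0$ unless $y\le2\sqrt T/\ve$. In that remaining range, \eqref{neg}, Lemma \ref{flat} and \eqref{lo2} give
$$k^-*\mu^-\le(1-a/2)\big(f+o(T^{-d/2})\big)\le f .$$

\step{IV} \emph{Convergence of the phase.} Fix a sufficiently large $T=T(\ve)$. Lemma \ref{trap} provides positive numbers $M^\pm(\ve)$ such that
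\begin{equation}\label{sand}
\Phi\big(y-\sigma_*(t)-\lambda^{-1}\log M^-\big)-o(1)\le w(t,y)\le\Phi\big(y-\sigma_*(t)-\lambda^{-1}\log M^+\big)+o(1)
\end{equation}
as $t\to\infty$, uniformly for $y\ge-ct$. (For $y\ge4\ell$, all three expressions tend to zero.) It follows that $M^-(\ve)\le M^+(\ve')$ for all $\ve,\ve'$. By \eqref{Mpm} and \eqref{tight}, we can choose $T(\ve)$ so that $M^+(\ve)-M^-(\ve)\to0$ as $\ve\to0$. Thus $M_*:=\sup M^-=\inf M^+$ lies in $(0,\infty)$, and \eqref{conv} holds with $s_0=\lambda^{-1}\log M_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b) for $d>0$]
The bounds \eqref{lo} and \eqref{lo2} remain available. Fix $\ve$ and $m^-$ as above, take any $M\ge1$, and then choose $a,l$ and a large $T$. Let $\mu$ have density $\nu_2|\xi|^{-j}\bar v(|\xi|)$ on $2R_0L\le|\xi|\le L_2$. For $y>R_0L$, \eqref{neg} and Lemma \ref{init} give
$$k^-*\mu\le C\nu_2y^{-j}\int_{|\xi-y|\le R_al}\bar v(\xi)\,d\xi\le f(T+s,y),\qquad s\in[-h,0],$$
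if $\nu_2$ is small. This choice is independent of $L_2$. Since $\cI=\infty$, we can choose $L_2$ so that $|\mu|=M$. The other hypotheses of Lemma \ref{trap}(ii) were checked in Steps I and III. The lower bound in \eqref{sand} thus holds with $M^-\ge\Theta(0)M/2$, and $M$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{T1}: the pushed case}

Here $n=1$, $j=0$ and $\beta>0$. Write $\lambda_2=\lambda_2(c)$ and fix $\lambda<\lambda'<\lambda''<\min\{\lambda_2,(1+\theta)\lambda\}$. Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $y\le0$ and $\eta=e^{-\lambda'y}$ on $y\ge1$. Note that $\Phi/\eta\to0$ at $+\infty$.

We need the following form of the Fife--McLeod estimate (cf. \cite[Lemma 2.1]{ST}). There are $\gamma,\delta_2,R_1,C_1>0$ such that
\begin{equation}\label{FM}
\pm\big[\cN(Z\pm\delta\eta)-\cN Z\big]\ge\gamma\delta\eta-C_1\delta\,\mathbf 1_{|y|\le R_1}
\end{equation}
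whenever $|Z-\Phi(y-\sigma(t))|\le\delta_2$, $|\sigma|\le1$, $0<\delta(t)\le\delta_2$ and $\delta'\ge-\gamma\delta$. Indeed, the left side is at least
$$\delta\big\{(1-\gamma)\eta-\eta''-c\eta'-g_*e^{\gamma h}\eta^h\big\},$$
where $g_*\in[0,L_g]$ is a difference quotient of $g$. For $y\le-R_1$ use $g_*\le p_1<1$. For $y\ge R_1$ use that $g_*$ is close to $p$ and $\chi(\lambda')<0$. We take $\gamma$ no larger than in Lemma \ref{exp}.

By \eqref{g}, if $0\le A\le2\Phi(y-2)$ and $|B|\le e^{-\lambda y}$, then
\begin{equation}\label{cross}
|\cN(A+B)-\cN A-\cN_0B|\le C_3e^{-\theta\lambda y}|B^h|,\qquad y\ge0 .
\end{equation}
There is a smooth function $\Xi$ with $0\le\Xi\le e^{-\lambda y}$, vanishing on $y\le ch$ and equal to $e^{-\lambda y}-Ce^{-\lambda''y}$ for $y\ge y_1$, such that
\begin{equation}\label{Xi}
\cN_0\Xi+C_3e^{-\theta\lambda y}\Xi^h\le-\nu e^{-\lambda''y}\mathbf 1_{y\ge y_1}.
\end{equation}
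To construct it, take $\Xi_0=(e^{-\lambda y}-e^{(\lambda''-\lambda)y_0}e^{-\lambda''y})_+$. Then $\cN_0\Xi_0=-p\Xi_0^h$ for $y<y_0$, and $\cN_0\Xi_0=\chi(\lambda'')e^{(\lambda''-\lambda)y_0}e^{-\lambda''y}<0$ for $y>y_0$. The corner at $y_0$ contributes a negative Dirac mass. For large $y_0$, \eqref{Xi} therefore holds for $\Xi_0$ in the sense of distributions, with $C_3e^{\theta\lambda}$ in place of $C_3$ and $y_0$ in place of $y_1$. Mollify at unit scale and normalize.

For a measure $\mu$ on $[0,\infty)$, put $\Lambda=\sqrt{t+l^2}$, $z=(\beta t-\xi)/\Lambda$, and
$$Q^\pm(t,y)=\int k^\pm_{a,l}(t,y+\beta t-\xi)\,d\mu(\xi),\qquad q(t)=\int\frac{\Theta(z)}\Lambda\,d\mu,\qquad E(t)=\int\frac{F(z)}\Lambda\,d\mu .$$
Let $l\ge\max\{L_0(a),1/a\}$. Lemma \ref{ker} gives $\pm\cL Q^\pm\ge0$. From \eqref{der} and $F(z+z')\le C(1+|z'|)^6F(z)$, we get
\begin{equation}\label{Q}
\begin{gathered}
q\le CE,\qquad |q'|+|E'|\le CaE,\qquad E+|Q^\pm|\le C|\mu|/\Lambda,\\
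|Q^\pm-q|+|Q^\pm_t|+|Q^\pm_y|+|Q^\pm_{yy}|\le CaE(t)(1+y)^7,\qquad y\ge0,
\end{gathered}
\end{equation}
with $C$ independent of $a,l,\mu$. Also $\partial_tz\ge\beta/(2\Lambda)$ everywhere, and $\partial_tz\le\beta/\Lambda$ where $z\ge0$. Changing variables from $t$ to $z$ gives
\begin{equation}\label{flux}
\int_{-h}^\infty E\,dt\le C|\mu|,\qquad \int_0^\infty q\,dt\ge\frac{|\mu|}{2\beta}.
\end{equation}

\begin{lem}\label{pb}
Let $\Phi_\epsilon$ be given by Lemma \ref{prof}(ii) with $R=y_1+1$. There are positive constants $\nu_3,\nu_4,C_4,C_5,a,l,\ve_1$ with the following property. For $0<\ve\le\ve_1$ and $|\mu|\le\ve_1$, set
$$\delta^+=\ve e^{-\gamma t}+C_5E,\qquad \sigma^+(t)=C_4\int_{-h}^t\delta^+,$$
$$\delta^-=\ve e^{-\gamma t}+C_5aE,\qquad\sigma^-(t)=\int_{-h}^t(\nu_4q-C_4\delta^-).$$
Then
$$U^+=\Phi(y-\sigma^+)+Q^+\Xi+\delta^+\eta,\qquad U^-=\Phi_{-\nu_3q}(y-\sigma^-)+Q^-\Xi-\delta^-\eta$$
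are a super-solution and a sub-solution for $t>0$. Moreover,
$$\sigma^+(\infty)\le C(\ve+|\mu|),\qquad\sigma^-(\infty)\ge\nu|\mu|-C\ve .$$
\end{lem}
\begin{proof}
Denote the first summand of $U^\pm$ by $A^\pm$. We choose $\ve_1$ last, so that the smallness conditions in \eqref{FM} and \eqref{cross} hold. Freezing the value $q=q(t)$, write
$$Q\Xi=q\Xi+(Q-q)e^{-\lambda y}+(Q-q)(\Xi-e^{-\lambda y}).$$
By \eqref{Q}, $\cN_0(Q\Xi)=q\cN_0\Xi+e^{-\lambda y}\cL Q+O(aE\eta)$ for $y\ge0$. For $y\le0$, both $\Xi$ and $\Xi^h$ vanish. Hence \eqref{cross} and \eqref{Xi} give
$$\cN(A^++Q^+\Xi)\ge\cN A^+-CE\eta,$$
$$\cN(A^-+Q^-\Xi)\le\cN A^--\nu qe^{-\lambda''y}\mathbf 1_{y\ge y_1}+CaE\eta .$$
Since $\sigma^+$ and $g$ increase, $\cN A^+\ge C_4\delta^+P(y-\sigma^+)\ge\nu C_4\delta^+\mathbf 1_{|y|\le R_1}$.

For $A^-$, note that $\Phi_\epsilon$ is decreasing and $\sigma^-(t-h)\ge\sigma^-(t)-\nu_4\int_{t-h}^tq$. Together with \eqref{Q}, this gives
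$$\cN A^-\le(\cN\Phi_{\epsilon})(y-\sigma^-)\big|_{\epsilon=-\nu_3q(t)}+C(\nu_4q+aE)\Phi-\nu C_4\delta^-\mathbf 1_{|y|\le R_1}.$$
The first term is at most $-\nu\nu_3q\Phi$ for $y\le y_1$, and at most $C\nu_3q\Phi$ everywhere. Choose $\nu_3$ small and then $\nu_4\ll\nu_3$. Since $\Phi\le Ce^{-\lambda''y}$, the terms proportional to $q$ have a non-positive sum. Thus
$$\cN(A^-+Q^-\Xi)\le CaE\eta-\nu C_4\delta^-\mathbf 1_{|y|\le R_1}.$$
By \eqref{FM}, $\pm\cN U^\pm\ge0$ for large $C_4,C_5$, which can be chosen independently of $a$. Finally, take $a$ so small that $|E'|\le\gamma E$ and $C_4C_5a\int E\le\frac12\nu_4\int q$. This is possible by \eqref{Q} and \eqref{flux}, which also give the bounds on $\sigma^\pm(\infty)$.
\end{proof}

Call a function a \emph{remainder of size $\ve$} if it has the form
$$\ve\eta(y)+e^{-\lambda y}\tilde\omega(y)\mathbf 1_{y\ge0},\qquad\text{where }\ |\tilde\omega'|\le\tilde\omega,\quad\int_0^\infty\tilde\omega\le\ve .$$
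Then $\tilde\omega\le C\ve$ on $[0,\infty)$. A fixed translate of such a function is bounded by a remainder of size $C\ve$.

\begin{corollary}\label{stab}
Let $\ve$ be sufficiently small.

{\rm(i)} Suppose that $w-\Phi$ is bounded above on $[T-h,T]\times\R$ by a remainder of size $\ve$. Then $w-\Phi(y-C\ve)$ is bounded above on $[t-h,t]\times\R$ by a remainder whose size tends to zero as $t\to\infty$.

{\rm(ii)} Suppose that $w\ge\Phi-\ve\eta$ for $t\in[T-h,T]$, $y\ge-ct$, and that $\kappa-u(t,0)\le\ve e^{-\gamma(t-T)}$ for $t\ge T$. Then $w\ge\Phi(y+C\ve)-o(1)\eta$ as $t\to\infty$, uniformly for $y\ge-ct$.
\end{corollary}
\begin{proof}
Measure time from $T$. For (ii), compare with $U^-$ for $\mu=0$. For (i), take $d\mu=C\tilde\omega\,d\xi$, with $C$ so large that $Q^+\ge2\tilde\omega$ for $t\in[-h,0]$, $y\ge0$. We have $\Xi\ge\frac12e^{-\lambda y}$ for large $y$, and $\tilde\omega\le C\ve$. Therefore $w\le U^+$ initially if $\ve$ is replaced by $C\ve$ in $U^+$, and the inequality persists. On $[t-h,t]$, the function $Q^+$ is bounded by $C\int\Lambda^{-1}F((y+\beta t-\xi)/\Lambda)\,d\mu$. The logarithmic derivative of this function in $y$ is at most $3/\Lambda$ in modulus, and its integral over $y\ge0$ tends to zero because $\beta>0$.
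\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $d=0$]
\step{I} The function $\Phi-\ve\eta$ is negative for large $y$ and stays below $\kappa$ by a fixed amount. By Lemma \ref{exp} and the local convergence $u\to\kappa$, Corollary \ref{stab}(ii) applies to $u(t+t_1,x)$ for large $t_1$. So, for every datum,
\begin{equation}\label{plo}
w\ge\Phi(y+C)-o(1)\eta,\qquad y\ge-ct .
\end{equation}

\step{II} Let $\cI<\infty$. By Lemma \ref{init}, Corollary \ref{stab}(i) applies to $w(t+2h+1,y+R)$ for large $R$. Thus $w-\Phi(y-C)$ is bounded above by remainders of size $o(1)$. Parabolic estimates show that some sequence of time translates of $w$ converges locally uniformly to an entire solution $w_*$, with $\Phi(y+C)\le w_*\le\Phi(y-C)$. By Proposition \ref{P2}, $w_*(t,y)\to\Phi(y-s_0)$ for some $s_0$. A diagonal argument gives $T_i\to\infty$ such that $w(T_i+s,y)\to\Phi(y-s_0)$ locally uniformly, for $s\in[-h,0]$.

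The two bounds just obtained control $w$ for large $|y|$. Consequently, for any small $\ve$ and large $i$, both parts of Corollary \ref{stab} apply to $w(t,y+s_0)$ at $T=T_i$; the lateral boundary is translated accordingly. Letting $\ve\to0$ proves (a).

\step{III} Let $\cI=\infty$. Denote by $\mathcal S$ the set of $s$ such that $w\ge\Phi(y-s)-o(1)$ uniformly for $y\ge-ct$. Since $w\ge0$ and $\Phi/\eta\to0$, the error $o(1)$ can be replaced by $o(1)\eta$. By \eqref{plo}, $\mathcal S$ is not empty. Suppose it is bounded above, and take a small $\ve$. After translating $y$, we may assume $0\in\mathcal S$ and $\sup\mathcal S\le\ve$. Choose $T$ so that the hypotheses of Corollary \ref{stab}(ii) hold, and measure time from $T$.

Let $d\mu=\nu_2\bar v\,d\xi$ on $[L_3,L_4]$. By \eqref{neg} and Lemma \ref{init}, $Q^-\le v$ on the initial strip for small $\nu_2$, independently of $L_3,L_4$. For every $L_3$ we can choose $L_4$ so that $|\mu|=\ve_1$. If $L_3$ is large, then on the initial strip $q$ is as small as we wish, and
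$$A^-\le\Phi+\ve\eta,\qquad Q^-\le0\ \text{ for }y\le L_3/2,\qquad\Phi\le\ve\eta\ \text{ for }y\ge L_3/2 .$$
Construct $U^-$ with $2\ve$ in place of $\ve$. Initially, $U^-\le\Phi-\ve\eta\le w$ for $y\le L_3/2$, and $U^-\le Q^-\Xi\le w$ for $y\ge L_3/2$. The boundary inequality also holds. Hence $\sigma^-(\infty)\in\mathcal S$. But $\sigma^-(\infty)\ge\nu\ve_1-C\ve>\ve$ for small $\ve$, a contradiction. This proves (b).
\end{proof}

\section{Proof of Corollary \ref{C1} and Theorem \ref{T2}}

If $w_0$ is bounded away from zero for large positive $x$, comparison with translates of one compactly supported datum and Proposition \ref{P2} show that $u\to\kappa$ uniformly on $x\ge0$. This proves the first assertion of Corollary \ref{C1}. The second follows by applying Theorem \ref{T1} to $u(t,-x)$. We turn to Theorem \ref{T2}.

\step{I} Let $g^+(u)=pu$ on $[0,\bar u]$, continued affinely with slope $1/2$. Let $g^-(u)=pu-Cu^{1+\theta}$ on $[0,u_1]$, continued affinely with slope $u_1$. For small $u_1$, both functions satisfy {\bf(H)}, with equilibria $\kappa^-\le\bar u<\kappa^+$, and $g^-\le g\le g^+$ on $[0,\bar u]$. Their minimal speed is $c_\#$ by Proposition \ref{P1}. Denote their profiles by $\Phi^\pm$.

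Both fronts have $d=3$. Otherwise $\psi=e^{\lambda y}\Phi^\pm$ would satisfy $\psi\to1$ and $\psi'\to0$ at $+\infty$, and so
$$\int_{-\infty}^Y\cL\psi\,dy=-\psi'(Y)+b\tau\psi(Y)-b\int_Y^{Y+\tau}\psi\,dy\to0,\qquad Y\to\infty .$$
This is impossible, because $g^\pm(u)\le pu$ makes $\cL\psi$ non-positive and not identically zero.

\step{II} The function $w$ is a sub-solution for $g^+$ and a super-solution for $g^-$, which is all that the proof of Lemma \ref{cmp} needs. We can therefore repeat Section \ref{S3}, using $g^+,\Phi^+$ for upper barriers and $g^-,\Phi^-$ for lower ones. The operator $\cL$ and the functions $W^\pm$ do not depend on this choice. Lemma \ref{init} uses only $\nu u\le g(u)\le Cu$, and Lemma \ref{flat} uses only \eqref{up2} and $|g(u)-pu|\le Cu^{1+\theta}$. The required lower bounds near $x=0$ follow by applying Proposition \ref{P2} and Lemma \ref{exp} to the solution for $g^-$ with datum $\min\{w_0,\kappa^-\}$.

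We obtain \eqref{sand} with $\Phi^-$ on the left and $\Phi^+$ on the right. Both profiles are asymptotic to $ye^{-\lambda y}$, so again $M^-(\ve)\le M^+(\ve')$. Thus, for some $s_0$ and $\sigma=\sigma_*+s_0$,
\begin{equation}\label{nm}
\Phi^-(y-\sigma(t))-o(1)\le w(t,y)\le\Phi^+(y-\sigma(t))+o(1)
\end{equation}
uniformly for $y\ge-ct$. This proves (a) for $\ve<\kappa^-$.

\step{III} Assume the Lipschitz condition in (b). For any $t_i\to\infty$, a subsequence of $w(t_i+t,y+\sigma(t_i))$ converges locally uniformly to an entire solution with values in $[0,\bar u]$. By \eqref{nm}, it lies between $\Phi^-$ and $\Phi^+$. We claim that there is only one such entire solution.

Let $w_1,w_2$ be two of them, and put $z=e^{\lambda y}|w_1-w_2|$. Then $z\le\bar ue^{\lambda y}$, and $z=o(y)$ as $y\to+\infty$, uniformly in $t$. The Lipschitz condition gives $\cL z\le0$ wherever $z>0$. Fix $y_0$ and set $\varphi=y-y_0+1-e^{y_0-y}$, so that
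$$\cL\varphi=e^{y_0-y}\big(1+b(\tau-1+e^{-\tau})\big)\ge e^{y_0-y}.$$
Suppose that $Y=z-\epsilon\varphi-\epsilon'\sqrt{1+t^2}$ exceeds $\bar ue^{\lambda y_0}$ somewhere in $y\ge y_0$. Its maximum over this half-plane is attained at a point with $y_0<y\le y_2$ and $z>0$, where $y_2$ does not depend on $\epsilon'$. At this point
$$0\le\cL Y\le-\epsilon e^{y_0-y_2}+\epsilon'(1+bh),$$
which is false for small $\epsilon'$. Letting successively $\epsilon'\to0$, $\epsilon\to0$ and $y_0\to-\infty$, we find $z=0$.

The unique entire solution coincides with its time translates, so it has the form $\phi(-y)$. It is independent of $w_0$, and its position between $\Phi^-$ and $\Phi^+$ gives the stated behavior of $\phi$ at both infinities. Hence $w(t,y+\sigma(t))\to\phi(-y)$ locally uniformly. By \eqref{nm}, the convergence is uniform on every right half-line. This proves (b). \qed

\begin{thebibliography}{99}\small
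\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.
\bibitem{AS} M. Avery and A. Scheel, Universal selection of pulled fronts, \emph{Comm. Amer. Math. Soc.} 2 (2022).
\bibitem{BS} R. Benguria and A. Solar, An estimation of level sets for non local KPP equations with delay, arXiv:1801.06151.
\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no. 285.
\bibitem{EvS} U. Ebert and W. van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, \emph{Physica D} 146 (2000).
\bibitem{FML} P. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977).
\bibitem{Gi} T. Giletti, Monostable pulled fronts and logarithmic drifts, \emph{NoDEA} 29 (2022), arXiv:2105.12611.
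\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, \emph{Netw. Heterog. Media} 8 (2013).
\bibitem{MP} J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type, \emph{J. Dynam. Differential Equations} 11 (1999).
\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, arXiv:1604.02994.
\bibitem{Ro} F. Rothe, Convergence to pushed fronts, \emph{Rocky Mountain J. Math.} 11 (1981).
\bibitem{So} A. Solar, Stability of non-monotone and backward waves for delay non-local reaction-diffusion equations, arXiv:1808.07200.
\bibitem{ST} A. Solar and S. Trofimchuk, Asymptotic convergence to pushed wavefronts in a monostable equation with delayed reaction, arXiv:1408.3344.
\bibitem{ST2} A. Solar and S. Trofimchuk, Speed selection and stability of wavefronts for delayed monostable reaction-diffusion equations, arXiv:1412.3129.
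\bibitem{TPT} E. Trofimchuk, M. Pinto and S. Trofimchuk, Pushed traveling fronts in monostable equations with monotone delayed reaction, arXiv:1111.5161.
\end{thebibliography}

\end{document}
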